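\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{Bethe Ansatz for XYZ Gaudin model\\ via Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Sklyanin and Takebe on the Bethe
eigenvectors of the XYZ Gaudin model with arbitrary spins. Each Bethe root is
treated as a site of spin $-1$ and is then removed by a Darboux
transformation. No exchange relations for the creation operators are needed,
and no unwanted terms arise.
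\end{abstract}

\section{Introduction}

The elliptic, or XYZ, Gaudin model \cite{Gau} is a family of commuting
Hamiltonians quadratic in the spins. It conserves no component of the total
spin, so the usual Bethe Ansatz has no reference state to start from.
Sklyanin and Takebe \cite{ST96} constructed Bethe eigenvectors for arbitrary
spins with integer sum. They took the off-shell formula of the algebraic Bethe
Ansatz for the higher spin eight vertex model \cite{Bax,TF,Tak}, expanded it
to second order in the anisotropy, and removed the unwanted terms by a Fourier
integral. The spin $1/2$ case was treated by the same limit in \cite{BLP,GZZ}.
Another route is suggested by the gauge transformation of \cite{BLP}, which
leads to the dynamical Gaudin model, whose Bethe Ansatz is due to Felder and
Varchenko \cite{FV}; see also \cite{TV}. On either route the main work is the
computation of the action of the Hamiltonians on a product of creation
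operators.

We prove the theorem of \cite{ST96}, for the same vectors, without this
computation. Put a site of spin $-1$ at every Bethe root. The enlarged chain
has total spin zero, and the Fourier integral of its pseudovacuum is already an
eigenfunction. The Hamiltonian of an added site factorizes as $DK$, where $D$
is the exterior derivative on $\Proj^1$ and $K$ is a creation operator. For
spin $0$ it is $KD$. The commutativity of the Hamiltonians then forces $K$ to
intertwine the two chains, and a site of spin $0$ can be dropped. Apart from
this commutativity and standard formulas, which are proved in Appendix~A, the
argument rests on one identity for theta functions.

Bethe roots appear as additional marked points in the work of Feigin, Frenkel
and Reshetikhin \cite{FFR} on the rational model. They place Wakimoto modules
of an affine Lie algebra there, and read the Bethe equations as the regularity
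of a Miura transform. We borrow this point of view, but use only functions and
one-forms on $\Proj^1$. The identity just mentioned is the infinitesimal form of
Baxter's vertex--face relation \cite{Bax}, and the exchange of two factors is
the classical device of Darboux. We have not seen the intertwining property of
$K$ (Lemma~\ref{lem:darboux}) used to derive the Bethe Ansatz, nor the
description of the Bethe vector as a period of a closed form
(Section~\ref{sec:proof}).

\section{XYZ Gaudin model}

Theta functions of modulus $\tau$ are denoted as in \cite{Mum}. Put
$\Gamma=\Z+\tau\Z$, $\theta=\theta_{11}$, $\rho=\theta'/\theta$ and
\[
 \varphi_1(u)=\frac{\theta'(0)\theta_{10}(u)}{\theta_{10}(0)\theta(u)},\quad
 \varphi_2(u)=\frac{\theta'(0)\theta_{00}(u)}{\theta_{00}(0)\theta(u)},\quad
 \varphi_3(u)=\frac{\theta'(0)\theta_{01}(u)}{\theta_{01}(0)\theta(u)}.
\]
The functions $\rho$ and $\varphi_a$ are odd, have poles only on $\Gamma$, and
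equal $1/u+O(u)$ near $0$. We have $\rho(u+1)=\rho(u)$,
$\rho(u+\tau)=\rho(u)-2\pi i$ and, with the Pauli matrices $\sigma^a$,
\begin{equation}\label{per-phi}
 \varphi_a(u+1)\sigma^a=\varphi_a(u)\,\sigma^1\sigma^a\sigma^1,\qquad
 \varphi_a(u+\tau)\sigma^a=\varphi_a(u)\,\sigma^3\sigma^a\sigma^3 .
\end{equation}

For $\xi,x\in\C^2$ write $\br{\xi}{x}=\det(\xi,x)$. A traceless matrix $E$
acts on functions of $\xi$ by the vector field $g\mapsto-dg(E\xi)$. Let $S^a$
be the action of $\sigma^a/2$. Then
$S^a\br{\xi}{x}=\frac12\br{\xi}{\sigma^ax}$, and hence
$[S^a,S^b]=i\sum_c\epsilon_{abc}S^c$. A function is said to have \emph{spin}
$\ell$ if it is homogeneous of degree $2\ell$ in $\xi$. For
$2\ell\in\Z_{\ge0}$ the polynomials of spin $\ell$ form the irreducible
representation $V_\ell$ of $sl(2)$.

A \emph{chain} is a finite set of sites, the $n$-th of which has a position
$z_n\in\C$ and a variable $\xi_n\in\C^2$. Its Lax matrix and the generating
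function of its Hamiltonians are
\begin{gather}
 \calT(u)=\sum_{a=1}^3T_a(u)\sigma^a,\qquad
 T_a(u)=\sum_n\varphi_a(u-z_n)S^a_n,\\
 \hat\tau(u)=\tfrac12\tr\calT(u)^2=\sum_{a=1}^3T_a(u)^2 .
\end{gather}
These are differential operators, which we apply to locally defined holomorphic
functions of any spins. If $z_n$ differs modulo $\Gamma$ from all other
positions, the residue of $\hat\tau(u)$ at $z_n$ is
\begin{equation}\label{H}
 H_n=2\sum_{k\ne n}\sum_{a=1}^3\varphi_a(z_n-z_k)S^a_nS^a_k .
\end{equation}
We need two well-known properties (see Appendix~A):
\begin{align}
 \hat\tau(u)&=\calT(u)^2-\calT'(u),\label{square}\\
 [H_n,\hat\tau(u)]&=0.\label{comm}
\end{align}

\section{Bethe vectors}\label{sec:statement}

Baxter's vector is
\[
 x(\alpha)=\begin{pmatrix}-\theta_{01}(\alpha/2;\tau/2)\\
 \phantom{-}\theta_{00}(\alpha/2;\tau/2)\end{pmatrix}.
\]
It never vanishes, and it satisfies
\begin{gather}
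 x(\alpha+1)=-\sigma^1x(\alpha),\qquad
 x(\alpha+\tau)=-e^{-\pi i(\alpha+\tau/2)}\sigma^3x(\alpha),\label{per-x}\\
 \br{x(\lambda-u)}{x(\lambda+u)}=2\theta(\lambda)\theta(u).\label{det}
\end{gather}
Every entire solution of (\ref{per-x}) is a multiple of $x$. Indeed, its second
component is a theta function of order one in $\alpha/2$, and it determines the
first component.

Take a chain of $N$ sites with Hilbert space
$\calH=V_{\ell_1}\otimes\dots\otimes V_{\ell_N}$, and assume that
$M=\ell_1+\dots+\ell_N$ is an integer. Fix a parameter $v$. The pseudovacuum,
the creation operators and the off-shell vector are
\begin{align}
 \Omega(s)&=\prod_n\br{\xi_n}{x(s-z_n)}^{2\ell_n},\label{Omega}\\
 \calB_{\lambda,m}(u)&=
 \frac{\br{\calT(u)Y}{Y}+2m\br{Y}{Y'}}{\theta(\lambda)^2\,\theta(u+v)},
 \qquad Y=x(\lambda+u+v),\label{B}\\
 \phi_\lambda&=\calB_{\lambda,1}(w_1)\cdots\calB_{\lambda,M}(w_M)\,
 \Omega(\lambda-v).\label{phi}
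\end{align}
Here $Y'=x'(\lambda+u+v)$. In \cite{ST96} the vector $\phi_\lambda$ is defined
as the leading term of a Bethe vector of the XYZ chain. Appendix~B shows that
this leading term is (\ref{phi}). Put
\[
 Z(u)=\sum_n\ell_n\,\rho(u-z_n),\qquad
 q(u)=e^{-\pi i\nu u}\prod_{j=1}^M\theta(u-w_j),\qquad \chi=q'/q .
\]

\begin{thm}[Sklyanin--Takebe]
Let $\nu\in\Z$. Let $w_1,\dots,w_M$ be distinct from each other, from the
$z_n$ and from $-v$ modulo $\Gamma$, and suppose that they satisfy the Bethe
equations
\begin{equation}\label{bethe}
 Z(w_j)=-\pi i\nu+\sum_{k\ne j}\rho(w_j-w_k),\qquad j=1,\dots,M.
\end{equation}
Let $C$ be a path in $\C\setminus\Gamma$ from a point $\lambda_0$ to
$\lambda_0+2$. Then the vector
$\psi_\nu=\int_Ce^{\pi i\nu\lambda}\phi_\lambda\,d\lambda\in\calH$ satisfies
\begin{equation}\label{eigen}
 \hat\tau(u)\psi_\nu=\tau(u)\psi_\nu,\qquad
 \tau(u)=\bigl(\chi(u)-Z(u)\bigr)^2+\bigl(\chi(u)-Z(u)\bigr)'.
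\end{equation}
\end{thm}

The path in \cite{ST96} is the segment $[-1,1]$, which has to be moved off the
zeros of $\theta(\lambda)$. The proof will show that $\psi_\nu$ does not depend
on how this is done.

\section{Pseudovacuum of total spin zero}

\begin{lem}\label{lem:baxter}
We have
\begin{equation}\label{key}
 \sum_{a=1}^3\varphi_a(\beta-\alpha)\,\sigma^ax(\alpha)\otimes\sigma^ax(\beta)
 =\bigl(\rho(\beta-\alpha)+2\partial_\alpha-2\partial_\beta\bigr)\,
 x(\alpha)\otimes x(\beta).
\end{equation}
\end{lem}

\begin{proof}
Fix $\alpha$. As functions of $\beta$, both sides obey (\ref{per-x}) in the
second tensor factor. On the left this follows from (\ref{per-phi}). On the
right, under $\beta\to\beta+\tau$, the increment $-2\pi i$ of $\rho$ is
cancelled by the action of $-2\partial_\beta$ on the multiplier in
(\ref{per-x}). Since $\sum_a\sigma^a\otimes\sigma^a$ is twice the permutation
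minus the identity, the difference of the two sides near $\beta=\alpha$ is
\[
 2\,\frac{x(\beta)\otimes x(\alpha)-x(\alpha)\otimes x(\beta)}{\beta-\alpha}
 -2(\partial_\alpha-\partial_\beta)\,x(\alpha)\otimes x(\beta)+O(\beta-\alpha),
\]
which tends to $0$. The difference is therefore entire, and so has the form
$c\otimes x(\beta)$ with a constant vector $c$. It vanishes at $\beta=\alpha$,
so $c=0$.
\end{proof}

The definitions of $\Omega(s)$ and $Z(u)$ make sense for negative spins too.

\begin{lem}\label{lem:vacuum}
For any chain with $2\ell_n\in\Z$ and $\sum_n\ell_n=0$,
\[
 \hat\tau(u)\,\Omega(s)=\bigl((Z(u)-\partial_s)^2-Z'(u)\bigr)\Omega(s).
\]
\end{lem}

\begin{proof}
Write $x=x(s-u)$, $A=Z(u)-\partial_s$ and
$p_n=\partial_s\log\br{\xi_n}{x(s-z_n)}$. Take $\alpha=s-u$, $\beta=s-z_n$ in
(\ref{key}) and apply $\br{\xi_n}{\cdot\,}$ to the second factor. This gives
\[
 \sum_a\varphi_a(u-z_n)\,\sigma^ax\;S^a_n\Omega
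 =\ell_n\bigl(\rho(u-z_n)\,x+2x'-2p_nx\bigr)\Omega .
\]
Sum over $n$. The terms with $x'$ cancel, and
$2\sum_n\ell_np_n\Omega=\partial_s\Omega$, so
\[
 \calT(x\,\Omega)=x\,A\Omega .
\]
Apply to this equation first $\calT$, and then, separately,
$\partial_s+\partial_u$, which kills $x$:
\begin{align*}
 \calT^2(x\,\Omega)+\calT(x\,\partial_s\Omega)&=x\,ZA\Omega,\\
 \calT'(x\,\Omega)+\calT(x\,\partial_s\Omega)&=x\,(Z'+A\partial_s)\Omega .
\end{align*}
By (\ref{square}) the difference of these equations is
$x\,\hat\tau\Omega=x\,(A^2-Z')\Omega$.
\end{proof}

\section{Site of spin $-1$}

Consider any chain, and a site whose position $w$ differs from the others
modulo $\Gamma$. Denote its variable by $y$ and its Hamiltonian (\ref{H}) by
$H$. Define
\[
 K=\sum_{a=1}^3\br{\sigma^ay}{y}\,\check T_a(w),
\]
where $\check T_a$ is $T_a$ with this site omitted. The operator $K$ raises the
spin in $y$ by one and preserves the other spins.

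A function $f$ of spin $0$ in $y$ is a function on $\Proj^1$. A function $g$ of
spin $-1$ defines a one-form $g\,\br{y}{dy}$ on $\Proj^1$. Define the operator
$D$ from spin $0$ to spin $-1$ by
\[
 d_yf=(Df)\,\br{y}{dy}.
\]
Locally $D$ is onto, because a holomorphic one-form in one variable has a local
primitive. The form $\br{y}{dy}$ is $SL(2)$-invariant, so $D$ commutes with the
spin operators of all sites.

\begin{lem}\label{lem:darboux}
On functions of spin $-1$ in $y$,
\[
 DK=H,\qquad \hat\tau(u)K=K\hat\tau(u).
\]
\end{lem}

\begin{proof}
If $f$ has spin $0$ in $y$, the spin operators of this site act by
$S^af=-\frac12d_yf(\sigma^ay)=\frac12\br{\sigma^ay}{y}Df$. Hence $Hf=KDf$. Any
$g$ of spin $-1$ is locally of the form $Df$. Then $Kg=Hf$, and by
(\ref{comm})
\[
 DKg=DHf=Hg,\qquad
 \hat\tau Kg=\hat\tau Hf=H\hat\tau f=KD\hat\tau f=K\hat\tau g.\qedhere
\]
\end{proof}

\section{Bethe Ansatz via auxiliary sites}\label{sec:proof}

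We now prove the theorem. Enlarge the chain of Section~\ref{sec:statement} by
$M$ auxiliary sites with positions $w_j$ and variables $y_j$. Let
$\tilde\tau(u)$ be the generating function of the enlarged chain, and let
$H_j$, $K_j$, $D_j$ be the operators of the previous section for the $j$-th
auxiliary site. The function
\[
 F=e^{\pi i\nu s}\,\Omega(s)\prod_{j=1}^M\br{y_j}{x(s-w_j)}^{-2}
\]
has period $2$ in $s$, and it is $e^{\pi i\nu s}$ times a pseudovacuum of total
spin zero. Put $G=Z-\chi$, so that $\tau(u)=G^2-G'$. Lemma~\ref{lem:vacuum}
gives
\begin{equation}\label{tauF}
 \tilde\tau(u)F=\bigl(\tau(u)-2G(u)\partial_s+\partial_s^2\bigr)F .
\end{equation}
The Bethe equations say exactly that $G(u)=-1/(u-w_j)+O(u-w_j)$ near each
$w_j$. Thus $\tau(u)$ is regular there, and the residue of (\ref{tauF}) is
\begin{equation}\label{HF}
 H_jF=2\partial_sF .
\end{equation}

For $J\subset\{1,\dots,M\}$ let $P_J$ be $K_1\cdots K_MF$ with the factors
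$K_j$, $j\in J$, omitted. It has spin $-1$ in $y_j$ for $j\in J$, and spin $0$
in the other auxiliary variables. We abbreviate $P=P_\emptyset$ and
$P_j=P_{\{j\}}$. Each $K_m$ in these products acts on a function of spin $-1$
in $y_m$. By Lemma~\ref{lem:darboux} it therefore commutes with
$\tilde\tau(u)$ and with its residues, so (\ref{tauF}) and (\ref{HF}) hold with
any $P_J$ in place of $F$. Moreover,
\begin{equation}\label{DP}
 D_kP_J=2\partial_sP_{J\cup\{k\}},\qquad k\notin J.
\end{equation}
Indeed, $D_k$ passes through the factors $K_m$ with $m<k$, since they involve
$y_k$ only through its spin operators. Then $D_kK_k=H_k$, which acts on the
remaining product as $2\partial_s$.

Consider the $\calH$-valued one-form
\[
 \omega=P\,ds+2\sum_{j=1}^MP_j\,\br{y_j}{dy_j}.
\]
It is holomorphic on the subset $X$ of $(\C/2\Z)\times(\Proj^1)^M$ where all
$\br{y_j}{x(s-w_j)}$ are nonzero. It is closed, because (\ref{DP}) gives
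$D_jP=2\partial_sP_j$ and $D_kP_j=D_jP_k$ for $k\neq j$. The set $X$ is a fibre
bundle over the cylinder $\C/2\Z$ with contractible fibre $\C^M$. Consequently
\[
 \Psi=\oint\omega\in\calH
\]
is the same for all loops in $X$ along which $s$ increases by $2$. We compute
$\Psi$ on two such loops.

\medskip\noindent\emph{First loop.}
Let $s$ run over $[0,2]$, and keep each $y_j$ fixed in the nonempty open subset
of $\Proj^1$ that lies off the curve traced by $x(s-w_j)$. Then
\begin{equation}\label{first}
 \Psi=\int_0^2P\,ds .
\end{equation}
This integral does not depend on the $y_j$. It is therefore killed by the spin
operators of the auxiliary sites, and $\tilde\tau(u)$ acts on it as
$\hat\tau(u)$. Integrating (\ref{tauF}) for $P$ over the period, we obtain
\begin{equation}\label{eigenPsi}
 \hat\tau(u)\Psi=\tau(u)\Psi .
\end{equation}

\medskip\noindent\emph{Second loop.}
Let $\gamma$ be the loop
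\[
 s=\lambda-v,\qquad y_j=Y_j:=x(\lambda+v+w_j),\qquad \lambda\in C .
\]
By (\ref{det}), $\br{Y_j}{x(s-w_j)}=-2\theta(\lambda)\theta(v+w_j)\ne0$, so
$\gamma$ lies in $X$. Put
\[
 a_m=2\br{Y_m}{Y_m'},\qquad b_m=\br{\calT(w_m)Y_m}{Y_m},
\]
where $\calT$ is the Lax matrix of the original chain. On $\gamma$ the original
sites contribute $b_m$ to $K_m$. The $k$-th auxiliary site, $k\ne m$,
contributes the action on $y_k$ of the matrix
\[
 E=\tfrac12\sum_a\varphi_a(w_m-w_k)\br{\sigma^aY_m}{Y_m}\,\sigma^a .
\]
Take $\alpha=\lambda+v+w_m$, $\beta=\lambda+v+w_k$ in (\ref{key}) and apply
$\br{\,\cdot}{Y_m}$ to the first factor. The result is $EY_k=\frac12a_mY_k$.
By Euler's formula, at the point $y_k=Y_k$ the action of $E$ multiplies a
function of spin $\ell$ in $y_k$ by $-\ell a_m$. Hence, if $g$ has spin $-1$ in
$d$ of the variables $y_k$, $k\ne m$, and spin $0$ in the rest of them,
\[
 (K_mg)|_\gamma=(b_m+d\,a_m)\,g|_\gamma .
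\]
In $P$ the factor $K_m$ has $d=m-1$. In $P_j$ it has $d=m$ if $m<j$, and
$d=m-1$ if $m>j$. With products ordered by increasing $m$, put
\[
 U_j=\prod_{m\le j}(b_m+ma_m)\prod_{m>j}\bigl(b_m+(m-1)a_m\bigr)\,F|_\gamma .
\]
Then $P|_\gamma=U_0$ and $a_jP_j|_\gamma=U_j-U_{j-1}$, so that
\[
 \omega|_\gamma=\Bigl(P+\sum_ja_jP_j\Bigr)\Big|_\gamma d\lambda=U_M\,d\lambda .
\]
Finally,
$b_m+ma_m=\theta(\lambda)^2\theta(v+w_m)\,\calB_{\lambda,m}(w_m)$ and
\[
 F|_\gamma=e^{\pi i\nu(\lambda-v)}\,\Omega(\lambda-v)
 \prod_j\bigl(2\theta(\lambda)\theta(v+w_j)\bigr)^{-2}.
\]
Thus $U_M$ is a constant multiple of $e^{\pi i\nu\lambda}\phi_\lambda$, and
integration over $C$ gives
\begin{equation}\label{final}
 \psi_\nu=4^Me^{\pi i\nu v}\prod_{j=1}^M\theta(v+w_j)\cdot\Psi .
\end{equation}
Together with (\ref{eigenPsi}) this proves the theorem.\qed

\section{Comments}

The proof stays within the Gaudin model, as was asked for in the concluding
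section of \cite{ST96}. Formula (\ref{final}) also shows that $\psi_\nu$ is
independent of the path $C$, and that it depends on the gauge parameter $v$
only through a scalar factor.

As in \cite{ST96}, it is not asserted that $\psi_\nu\ne0$, or that these
vectors span $\calH$. A necessary condition for $\psi_\nu\neq0$ comes out at
once. Since $x(s+2\tau)=e^{-2\pi i(s+\tau)}x(s)$, the shift $s\to s+2\tau$
multiplies $F$ and $P$ by $e^{2\pi i\kappa}$, where
\[
 \kappa=\nu\tau+2\sum_n\ell_nz_n-2\sum_jw_j .
\]
The shifted segment in (\ref{first}) is again an admissible loop, so
$\Psi=e^{2\pi i\kappa}\Psi$. Hence $\psi_\nu=0$ unless $\kappa\in\Z$. This is
the Gaudin form of Baxter's sum rule for the eight vertex model; see
\cite{SZZ}.

The integrality of the total spin enters when $M$ sites of spin $-1$ are used
to cancel it. The method does not apply to half-odd total spin.

\appendix
\section{Standard identities}

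By (\ref{per-phi}) the functions $\varphi_a$ transform under $\Gamma$ by the
three nontrivial sign characters, and the product of two of these characters
is the third. An entire function with such a character is bounded, hence zero.
For any permutation $(a,b,c)$ of $(1,2,3)$ it follows that
\begin{equation}\label{add}
 \varphi_c'(t)=-\varphi_a(t)\varphi_b(t),\qquad
 \varphi_c(t-u)\varphi_a(u)-\varphi_b(t-u)\varphi_a(t)=\varphi_b(u)\varphi_c(t),
\end{equation}
because in each equation the two sides have the same character and the same
principal parts in $t$.

The first equation gives $[T_a,T_b]=-iT_c'$ for cyclic $(a,b,c)$. Since
$\sigma^a\sigma^b=i\sigma^c=-\sigma^b\sigma^a$, we get
$\calT^2=\hat\tau+\calT'$, which is (\ref{square}).

To prove (\ref{comm}), put $u_k=u-z_k$ and write $T_a=L_a+R_a$ with
$L_a=\varphi_a(u_n)S^a_n$. Each $L_a$ commutes with each $R_b$. By the second
equation in (\ref{add}),
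\begin{align*}
 [H_n,T_a]&=2i\sum_{k\ne n}\sum_{b,c}\epsilon_{abc}
 \bigl(\varphi_c(u_k-u_n)\varphi_a(u_n)-\varphi_b(u_k-u_n)\varphi_a(u_k)\bigr)
 S^b_nS^c_k\\
 &=2i\sum_{b,c}\epsilon_{abc}L_bR_c .
\end{align*}
Therefore
\[
 [H_n,\hat\tau]=2i\sum_{a,b,c}\epsilon_{abc}
 \bigl((L_aL_b+L_bL_a)R_c+L_b(R_aR_c+R_cR_a)\bigr)=0 .
\]

For (\ref{det}), put $A_0(\alpha)=\theta_{00}(\alpha;2\tau)$ and
$A_1(\alpha)=\theta_{10}(\alpha;2\tau)$. Splitting the theta series by parity
shows that $x$ has components $A_1-A_0$ and $A_1+A_0$. Thus (\ref{det}) is the
product formula
\[
 \theta(\lambda)\theta(u)
 =A_1(\lambda-u)A_0(\lambda+u)-A_0(\lambda-u)A_1(\lambda+u),
\]
which follows by passing to the half-sum and half-difference of the summation
indices on the left.

\section{Comparison with the quasi-classical limit}

This appendix only matches notation. We check that (\ref{phi}) is, up to a
nonzero constant, the vector $\phi_\lambda$ of \cite{ST96}. That vector is the
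coefficient of $\eta^M$ in
\[
 B_{\lambda+2\eta,\lambda-2\eta}(w_1)\cdots
 B_{\lambda+2M\eta,\lambda-2M\eta}(w_M)\,\Omega_N^{\lambda-2M\eta}(v).
\]

The operator $B_{\lambda,\lambda'}(u)$ is the $(1,2)$ entry of
$M_\lambda(u+v)^{-1}T(u)M_{\lambda'}(u+v)$. Here
$T(u)=1+2\eta\calT(u)+O(\eta^2)$ is the monodromy matrix of the XYZ chain, and
$M_\lambda(u)$ has columns $x(\lambda-u)$ and $x(\lambda+u)/\theta(\lambda)$.
By Cramer's rule and (\ref{det}),
\[
 B_{\lambda,\lambda'}(u)=
 \frac{\br{T(u)\,x(\lambda'+u+v)}{x(\lambda+u+v)}}
      {2\theta(\lambda)\theta(\lambda')\theta(u+v)} .
\]
Hence
$B_{\lambda+2m\eta,\lambda-2m\eta}(u)=\eta\,\calB_{\lambda,m}(u)+O(\eta^2)$,
with $\calB_{\lambda,m}$ given by (\ref{B}).

In \cite{ST96} the space $V_\ell$ consists of even theta functions of a
variable $t$. At $\eta=0$ its spin operators become
\[
 f\mapsto\frac{s_a(t)f'(t)-\ell s_a'(t)f(t)}{2\theta'(0)\theta(2t)},
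\]
where the $s_a$ are the coefficients of the difference operators there and do
not depend on $\ell$. These operators obey the Leibniz rule, so they are
determined by the case $\ell=1/2$. In that case they are the matrices
$\sigma^a/2$ in the basis $\theta_{01}(t;\tau/2)$, $\theta_{00}(t;\tau/2)$
\cite{Skl,Tak}. Thus the substitution $\xi=\xi(t):=-x(2t+1)$ identifies our
realization with theirs. At $\eta=0$ the $n$-th factor of $\Omega_N^\lambda(v)$
is the $2\ell_n$-th power of
\[
 \theta_{10}(t+\alpha/2)\,\theta_{10}(t-\alpha/2)
 =\tfrac12\br{\xi(t)}{x(\alpha)},\qquad\alpha=\lambda-v-z_n,
\]
the equality being a case of (\ref{det}). So $\Omega_N^\lambda(v)$ reduces to
$4^{-M}\Omega(\lambda-v)$, as required.

We have normalized $\hat\tau(u)$ so that the coefficient of its double pole at
$z_n$ is $\ell_n(\ell_n+1)$. This agrees with the explicit expansion of
$\hat\tau(u)$ and with the eigenvalue in \cite{ST96}, and with the definition
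in \cite{ST99}. Note also that $\chi=q'/q$ includes the constant $-\pi i\nu$.

\end{document}
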